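# The web trace theorem on all surfaces, with the optimal number of Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wu proved that, on a planar graph with an Sp(2n)-connection, the sum of the traces of all multiwebs is a Pfaffian. We extend this to graphs on any closed surface, orientable or not, with arbitrary ranks and arbitrary edge matrices. On a surface of Euler genus $k$ the formula has $2^k$ terms, and we prove that this is optimal in every rank. In rank one it follows that the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$; the best previous lower bound was $(8/3)^g$. In large even rank we find the exact number of terms for each embedded graph. We also classify the embeddings on which the one-Pfaffian identity of Kenyon and Wu holds.

## 1. Introduction

### 1.1 Previous results

**Web trace theorems.** The main theorem of Kenyon and Wu [KW] states that
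$$\operatorname{Pf}H=\pm\sum_m\operatorname{Tr}(m)$$
for a planar graph with an Sp(2n)-connection. For bipartite planar graphs, the determinant analogue is due to Douglas, Kenyon and Shi [DKS]. Kenyon and Ovenhouse [KO] extended it to ranks that vary with the vertex, and [DKOPT] gives a quantum version. Tata [Ta] treated bipartite graphs of constant rank on an orientable surface of genus $g$, using $4^g$ determinants.

**The number of terms.** In rank one, multiwebs are perfect matchings. Galluccio–Loebl [GL] and Tesler [Te] showed that $4^g$ Pfaffians suffice in genus $g$, and Tesler also treated non-orientable surfaces. The formulation by quadratic forms is due to Cimasoni–Reshetikhin [CR] and Cimasoni [C].

The *Pfaffian number* of a graph [N] is the least number of orientations whose Pfaffians have the perfect matching polynomial as a linear combination. Let $\mathrm{pf}_{\max}(g)$ be its maximum over graphs of genus at most $g$. Junchaya, Miranda and Lucchesi [JML] proved that Pfaffian numbers are unbounded. Pant and Singh [PS] then obtained the best bounds I know of:
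$$(8/3)^g\le \mathrm{pf}_{\max}(g)\le 4^g .$$
For a different polynomial, the Ising partition function, Loebl and Masbaum [LM] proved that $4^g$ is optimal within a class of signed formulas.

### 1.2 Definitions

Let $\Sigma$ be a closed connected surface. Put $\mathcal H=H_1(\Sigma;\mathbb F_2)$ and $k=\dim\mathcal H$, so that $k=2g$ if $\Sigma$ is orientable of genus $g$. Write $a\cdot b$ for the intersection form on $\mathcal H$, which is nondegenerate.

Let $G=(V,E)$ be a finite loopless graph embedded in $\Sigma$. Parallel edges are allowed. Order the vertices and direct the edges. At each vertex choose a local orientation and a cilium; together they order the half-edges there linearly. An edge is *twisted* if the local orientations at its ends disagree along it. If $\Sigma$ is orientable we use a global orientation, so no edge is twisted.

Give each vertex a rank $r_v\ge0$, and each edge $e:u\to v$ a complex $r_u\times r_v$ matrix $A_e$. Let $H(A)$ be the skew-symmetric matrix with blocks
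$$H(A)_{uv}=\sum_{e:u\to v}A_e-\sum_{e:v\to u}A_e^{T}.$$
For $w\in\mathbb C^E$ write $wA=(w_eA_e)_e$ and $w^m=\prod_e w_e^{m_e}$, with $0^0=1$.

A *multiweb* is a vector $m\in\mathbb Z_{\ge0}^E$ with $\sum_{e\ni v}m_e=r_v$ for all $v$. The set of multiwebs is $\Omega$, or $\Omega_r$ when all ranks equal $r$. We assume it is nonempty.

Given $m$, replace each edge $e$ by $m_e$ parallel *strands* in $\Sigma$. A strand $s$ has a tail $s^-$, a head $s^+$ and an underlying edge $e(s)$. A *colouring* $c$ labels the strand ends at each vertex $v$ bijectively by $1,\dots,r_v$. Reading the labels in the order at $v$ gives a permutation $c_v$. Define
$$\operatorname{Tr}(m)=\frac1{\prod_e m_e!}\sum_c\ \prod_v\operatorname{sgn}(c_v)\prod_sA_{e(s)}\big(c(s^-),c(s^+)\big),\qquad Z=\sum_{m\in\Omega}\operatorname{Tr}(m).$$

The setting of [KW] is $r_v=2n$ and $A_e=\lambda_eJ\phi_e$, where $\lambda_e>0$, $\phi_e\in \mathrm{Sp}(2n,\mathbb R)$ and $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. We call this a *weighted symplectic connection*. Our convention attaches the rows of $A_e$ to the tail of $e$, in both $H$ and $\operatorname{Tr}$.

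*Reversing* an edge $e$ means changing its direction and replacing $A_e$ by $-A_e^T$. This preserves $H$ and multiplies $\operatorname{Tr}(m)$ by $(-1)^{m_e}$.

### 1.3 New results

Let $\mathcal Q$ be the set of the $2^k$ functions $q:\mathcal H\to\mathbb Z/4$ satisfying
$$q(a+b)=q(a)+q(b)+2\,a\cdot b.$$
Any two of them differ by twice a linear form. Fix $x_0\in\mathbb F_2^E$ with $\sum_{e\ni v}x_{0,e}\equiv r_v$ for all $v$, taking $x_0=0$ if all ranks are even. Then $m+x_0$ is a cycle mod 2, and we write $[m]\in\mathcal H$ for its class.

**Theorem 1 (all surfaces and all ranks).** For each $q\in\mathcal Q$ there are a vector $\kappa_q\in\{\pm1,\pm \mathrm i\}^E$ and a fourth root of unity $\eta_q$ such that, for all $A$,
$$\eta_q\operatorname{Pf}H(\kappa_qA)=\sum_{m\in\Omega}\mathrm i^{\,q([m])}\operatorname{Tr}(m).\tag{1}$$
Consequently
$$Z=2^{-k}\sum_{q\in\mathcal Q}\Big(\sum_{a\in\mathcal H}\mathrm i^{-q(a)}\Big)\,\eta_q\operatorname{Pf}H(\kappa_qA).\tag{2}$$
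If all ranks are even, then $\eta_q=1$. If $\Sigma$ is orientable, then the $\kappa_q$ and all the coefficients are real.

The planar symplectic case is the theorem of [KW]; see Remark 8. For bipartite graphs the Pfaffians are determinants, and one recovers the formulas of [DKS, KO, Ta] up to sign conventions. Theorem 1 also covers, for example, $\mathrm{SO}(r)$-connections of odd or even rank on non-bipartite graphs.

From now on all ranks equal $r$. Let $p_r(G)$ be the least $p$ for which there is an identity
$$Z=\sum_{j=1}^pc_j\operatorname{Pf}H(w_jA)\quad\text{for all }A,\qquad c_j\in\mathbb C,\ w_j\in\mathbb C^E.\tag{3}$$
Theorem 1 gives $p_r(G)\le2^k$. In rank one, $Z$ is the perfect matching polynomial. Since (3) allows complex weights and not only signs, $p_1(G)$ is at most the Pfaffian number of $G$.

**Theorem 2 (sharpness in every rank).** Every closed connected surface with $k\ge1$ contains a connected simple cubic bipartite graph $G$ with $p_r(G)=2^k$ for all $r\ge1$. In particular,
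$$\mathrm{pf}_{\max}(g)=4^g .$$

Call $G$ *regularizable* if every edge has positive multiplicity in some element of $\Omega_2$. In even rank this is no restriction, because the other edges occur in no multiweb (Lemma 10) and can be deleted. Let $\mathcal C\subset\mathcal H$ consist of the classes of those mod 2 cycles of $G$ that have an even number of edges in each component of $G$. Let $\rho\le k$ be the rank of the intersection form on $\mathcal C$.

**Theorem 3 (the exact number for each graph).** If $G$ is regularizable, then for all $n\ge1$,
$$\sum_{i\le n/2}\binom{\rho}{i}\ \le\ p_{2n}(G)\ \le\ 2^\rho .$$
In particular $p_{2n}(G)=2^\rho$ for $n\ge2\rho$. The same holds if (3) is required only for weighted symplectic connections.

On an orientable surface $\rho$ is even, so $2^\rho$ is a power of 4. Norine [N] conjectured that Pfaffian numbers are powers of 4, which is false [ML]. Theorem 3 shows that the analogue for multiwebs of high rank is true. It also gives the exact range of the Kenyon–Wu identity.

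**Corollary 4.** Let $n\ge2$, and let $G$ be connected, regularizable and cellularly embedded. The edges can be directed so that $\operatorname{Pf}H=\pm Z$, with a fixed sign, for all weighted symplectic connections if and only if one of the following holds:

1. $\Sigma$ is the sphere.
2. $\Sigma$ is the torus, all faces have even length, and $G$ is not bipartite.
3. $\Sigma$ is the projective plane or the Klein bottle, and the odd cycles of $G$ are exactly its one-sided cycles.

The last theorem drops the requirement that the matrices resemble $H$.

**Theorem 5 (optimality among all linear Pfaffian formulas).** Let $G$ be connected and regularizable with $N$ vertices, and let $r=2n\ge7N\cdot4^\rho$. Regard $Z$ as a polynomial in the entries of the matrices $A_e$.

- If $G$ is not bipartite, the least number of skew-symmetric matrices of linear forms whose Pfaffians sum to $Z$ is exactly $2^\rho$.
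- If $G$ is bipartite, the least number of square matrices of linear forms whose determinants sum to $Z$ is exactly $2^\rho$.

**Methods and scope.** The proof of Theorem 1 uses Grassmann variables, crossing signs and quadratic forms, in the tradition of [Te, CR, C, Ta]. The use of singular loci for determinantal lower bounds goes back to von zur Gathen [vzG]; see also [ABV] and, for sums, [Ku]. The main new steps are the layered construction in Section 4 and the bound on the singular locus of $Z$ in Section 6. Theorem 5 concerns general edge matrices, and I do not claim it for the restriction of $Z$ to symplectic connections.

## 2. Proof of Theorem 1

List all half-edges of $G$ in a row, vertex by vertex, using the chosen order at each vertex. Each edge becomes a chord joining two entries of the row. Define:

- $\tau_e=1$ if $e$ is twisted, and $\tau_e=0$ otherwise;
- $\delta_e=1$ if the head of $e$ precedes its tail, and $\delta_e=0$ otherwise;
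- for $e\ne f$, $B_{ef}=1$ if the chords $e$ and $f$ interlace, and $B_{ef}=0$ otherwise;
- $B_{ee}=\tau_e$.

For $x,y\in\mathbb Z^E$ put $B(x,y)=\sum_{e,f}B_{ef}x_ey_f$ and
$$\epsilon(x)=(-1)^{\sum_{e<f}B_{ef}x_ex_f+\sum_e\tau_e\binom{x_e}2+\sum_e\delta_ex_e},$$
where $<$ is any ordering of $E$. Then
$$\epsilon(x+y)=\epsilon(x)\,\epsilon(y)\,(-1)^{B(x,y)}.\tag{4}$$

**Lemma 6.** $\operatorname{Pf}H(A)=\sum_{m\in\Omega}\epsilon(m)\operatorname{Tr}(m)$.

*Proof.* Take anticommuting variables $\theta_{v,a}$ for $1\le a\le r_v$. Let $\Theta$ be their product in lexicographic order. For $e:u\to v$ put $\omega_e=\sum_{a,b}A_e(a,b)\theta_{u,a}\theta_{v,b}$. The Pfaffian is the coefficient of $\Theta$ in $\exp\sum_e\omega_e$, and hence in
$$\sum_{m\in\Omega}\prod_e\frac{\omega_e^{m_e}}{m_e!}.$$

Assign the $m_e$ factors $\omega_e$ to the strands of $e$ and expand. The surviving terms are indexed by colourings. In the term of a colouring $c$, the variables occur in pairs (tail, head), one pair for each strand.

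Rearrange the variables into the order of the strand ends in the row. Their product is then $\prod_v\operatorname{sgn}(c_v)\,\Theta$. The rearrangement contributes a factor $-1$ for each backward strand and for each interlacing pair of strands.

Strands of different edges interlace exactly when their edges do. The strands of an untwisted edge occur in opposite orders at its two ends, so they are nested. The strands of a twisted edge occur in the same order, so every two of them interlace. The total sign is therefore $\epsilon(m)$. ∎

**Lemma 7.** If $x,y\in\mathbb F_2^E$ are cycles, then $B(x,y)$ is their intersection number mod 2.

*Proof.* Work mod 2. For a half-edge $h$ of $e$, write $x_h=x_e$. Two distinct chords $e,f$ interlace exactly when the number of pairs $h<h'$ with $h\in e$ and $h'\in f$ is odd. For $e=f$ there is one such pair. Hence
$$B(x,y)=\sum_{h<h'}x_hy_{h'}+\sum_{e\text{ untwisted}}x_ey_e.\tag{5}$$
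Since $x$ has even degree at every vertex, the pairs $h,h'$ at different vertices contribute zero in total.

Thicken $G$ into discs and bands. On the attaching arc of each half-edge, mark a $y$-point and then an $x$-point, in the order at that vertex. If $x_e=1$, join the two $x$-points of $e$ through its band. In each disc, join the $x$-points so used in pairs by chords. Do the same for $y$. This gives closed curves homologous to $x$ and $y$.

In a band used by both, the curves cross once if the band is untwisted and not at all otherwise. In the disc at $v$, the number of crossings has the parity of the number of pairs in which a used $x$-point precedes a used $y$-point. That number is $\sum_{h<h'\text{ at }v}x_hy_{h'}$. The total agrees with (5). ∎

*Proof of Theorem 1.* Put $Q(x)=B(x,x)+2\sum_e\delta_ex_e\in\mathbb Z/4$. This depends only on $x$ mod 2, and
$$Q(x+y)=Q(x)+Q(y)+2B(x,y).$$
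Since $2\binom t2+t=t^2$, we have $\epsilon(m)\,\mathrm i^{\sum_e\tau_em_e}=\mathrm i^{Q(m)}$.

Fix $q\in\mathcal Q$. For a mod 2 cycle $z$, write $q(z)$ for the value of $q$ on its class. By Lemma 7, the function
$$z\mapsto q(z)-Q(z)-2B(x_0,z)$$
is additive on the cycle space. It therefore equals $2\sum_es_ez_e$ for some $s\in\mathbb F_2^E$. Set
$$(\kappa_q)_e=\mathrm i^{\tau_e}(-1)^{s_e},\qquad \eta_q=\mathrm i^{-Q(x_0)-2\sum_es_ex_{0,e}}.$$
Writing $m\equiv x_0+z$, we obtain
$$\eta_q\,\kappa_q^{\,m}\,\epsilon(m)=\mathrm i^{\,q([m])}.\tag{6}$$
Lemma 6 now gives (1).

By orthogonality of characters, $\sum_q\mathrm i^{q(b)-q(a)}$ equals $2^k$ if $a=b$ and $0$ otherwise. This gives (2).

If $x_0=0$, then $\eta_q=1$. If $\Sigma$ is orientable, then $\tau=0$ and both $Q$ and $q$ take even values, so all the constants are real. ∎

**Remark 8.** Take the standard choices of [KW] in the plane: vertices ordered by height, straight edges directed upward, and cilia pointing west. If all ranks are even, then $\epsilon=1$ on $\Omega$, so $\operatorname{Pf}H=+Z$.

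To see this, sweep a horizontal line upward. We claim that the ordered product of the variables at the strand ends below the line equals the product of the completed (tail, head) pairs, times the tails of the strands crossing the line, read from right to left.

The next vertex contributes its incoming heads from left to right, followed by its outgoing tails from right to left. This block has even length, so it can be moved without sign to just after the tails of the incoming strands. Those strands then close up as nested pairs, again without sign. The claim follows by induction.

## 3. Reduction to the sign function

A *monomial function* on a set of multiwebs is a function $m\mapsto c\,w^m$ with $c\in\mathbb C$ and $w\in\mathbb C^E$.

**Lemma 9.** Identity (3) holds if and only if
$$\sum_jc_jw_j^m=\epsilon(m)\quad\text{for all }m\in\Omega_r.$$
For $r=2n$, this condition already follows from (3) for weighted symplectic connections.

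*Proof.* By Lemma 6, (3) says that
$$\sum_m\Big(\epsilon(m)\sum_jc_jw_j^m-1\Big)\operatorname{Tr}(m)=0.$$
Scaling each $A_e$ by $\lambda_e>0$ multiplies $\operatorname{Tr}(m)$ by $\lambda^m$, so the terms must vanish separately. It remains to show that no $\operatorname{Tr}(m)$ vanishes identically.

For general matrices, fix a colouring of $m$. The colourings that give the same monomial differ from it by permutations of parallel strands. They all have the same sign, so this monomial does not cancel.

In the symplectic case, take $\phi_e=\operatorname{diag}(t_{e,1},\dots,t_{e,n},t_{e,1}^{-1},\dots,t_{e,n}^{-1})$. Then
$$\operatorname{Pf}H=\pm\prod_{i=1}^n\det K_i,$$
where an edge $e:u\to v$ contributes $\lambda_et_{e,i}^{-1}$ to $(K_i)_{uv}$ and $\lambda_et_{e,i}$ to $(K_i)_{vu}$.

The terms of $\det K_i$ correspond to covers of $V$ by disjoint oriented cycles and doubled edges. The $t$-monomial of a term determines its oriented cycles. It therefore determines the number of doubled edges, and so the sign of the term. Thus there is no cancellation in the product.

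By Petersen's theorem, every $2n$-regular multigraph is an edge-disjoint union of $n$ 2-factors. So every $\lambda^m$ with $m\in\Omega_{2n}$ occurs in the product. Its coefficient is a nonzero Laurent polynomial in $t$, and hence is nonzero for some positive $t$. ∎

Thus $p_r(G)$ is the least number of monomial functions whose sum is $\epsilon$ on $\Omega_r$. By (6), we may replace $\epsilon$ here by
$$f(m)=\mathrm i^{\,q([m])}$$
for any fixed $q\in\mathcal Q$.

## 4. Proof of Theorem 2

We use the fact that the $2^k\times2^k$ matrix
$$\Gamma_{ab}=\mathrm i^{\,q(a+b)}=\mathrm i^{\,q(a)}\,\mathrm i^{\,q(b)}\,(-1)^{a\cdot b}\qquad(a,b\in\mathcal H)$$
is invertible. Indeed, it is the character table of $\mathcal H$ with rescaled rows and columns.

### The graph

Choose a basis $\alpha_1,\dots,\alpha_k$ of $\mathcal H$ represented by simple closed curves. A *layer* consists of $2k$ oriented simple closed curves: a red curve and a blue curve in each class $\alpha_i$. Draw $2^k$ layers, with all curves in general position and with connected union. By nondegeneracy of the intersection form, every curve has at least two crossings.

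Replace each crossing by a *ladder* drawn in a small disc. A ladder is a hexagon with vertices $1,\dots,6$ in cyclic order, together with the chord $36$. One curve arrives at $1$ and leaves from $4$. The other arrives at $5$ and leaves from $2$. One of the two mirror images of this picture fits any given crossing.

The arcs of the curves between consecutive ladders become edges, called *wires*. The resulting graph $G\subset\Sigma$ is connected, simple and cubic. It is bipartite because every edge joins an odd label to an even label.

In a ladder, consider the edge sets
$$S_{00}=\{12,34,56\},\quad S_{10}=\{23,56\},\quad S_{01}=\{34,61\},\quad S_{11}=\{36\},$$
$$Y=\{23,45,61\},\qquad Y'=\{12,36,45\}.$$
The perfect matchings of the ladder are $S_{00}$, $Y$ and $Y'$. As incidence vectors,
$$S_{00}+S_{11}+Y=S_{10}+S_{01}+Y',\tag{7}$$
because each side contains each of the seven edges once.

Any set of curves, which we call *active*, determines a perfect matching of $G$ as follows. Take all wires of the active curves. In each ladder take $S_{xy}$, where $x=1$ if the curve through $1,4$ is active and $y=1$ if the curve through $5,2$ is active.

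Let $M_0$ be the matching with no active curves. In rank $r$ we take $x_0=rM_0$ mod 2.

For a layer $t$ and classes $a=\sum a_i\alpha_i$ and $b=\sum b_i\alpha_i$, let $M^t_{a,b}$ be the matching whose active curves are the red curves of layer $t$ with $a_i=1$ and the blue curves of layer $t$ with $b_i=1$. Outside the ladder discs, the cycle $M^t_{a,b}+M_0$ agrees with the union of the active curves. So its class is $a+b$.

### Rank $r\ge2$

The multiwebs
$$m_{ab}=M^1_{a,0}+M^1_{0,b}+(r-2)M_0$$
satisfy $f(m_{ab})=\Gamma_{ab}$. For every $w$, the matrix $(w^{m_{ab}})_{a,b}$ has rank at most one. Hence $p_r(G)\ge2^k$.

### Rank one

Here the red and blue curves interact in the ladders. We show that in some layer an optimal formula cannot make use of this interaction.

Let $\mathcal M_t$ be the set of perfect matchings that use no wire from a layer later than $t$. Let $\pi_t$ be the least number of monomial functions whose sum is $f$ on $\mathcal M_t$. Then
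$$1\le\pi_0\le\pi_1\le\dots\le\pi_{2^k}=p_1(G).$$
Suppose that $p_1(G)<2^k$. Then $\pi_{t-1}=\pi_t=p<2^k$ for some $t$. Write
$$f(M)=\sum_{j=1}^pc_jw_j^M\qquad(M\in\mathcal M_t).\tag{8}$$
This expression also has minimal length on $\mathcal M_{t-1}$.

Let $R$ be a ladder at which two curves of layer $t$ cross. No matching in $\mathcal M_{t-1}$ uses a wire incident to $R$. Therefore
$$\mathcal M_{t-1}=\{S_{00},Y,Y'\}\times\mathcal N,$$
where $\mathcal N$ is a set of perfect matchings of $G-R$. Changing a matching inside $R$ does not change its homology class. So there is a single function $f'$ on $\mathcal N$ such that, for each $X\in\{S_{00},Y,Y'\}$,
$$f'(M')=f(X\cup M')=\sum_{j=1}^p\big(c_jw_j^X\big)\,w_j^{M'}\qquad(M'\in\mathcal N).\tag{9}$$

The function $f'$ is not a sum of fewer than $p$ monomial functions. Otherwise, giving weight $1$ to the remaining edges would produce a shorter expression for $f$ on $\mathcal M_{t-1}$. It follows that the $p$ functions $M'\mapsto w_j^{M'}$ are linearly independent, and that every coefficient in (9) is nonzero. Comparing $X=Y$ with $X=Y'$ gives $w_j^Y=w_j^{Y'}\ne0$. By (7),
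$$w_j^{S_{00}}\,w_j^{S_{11}}=w_j^{S_{10}}\,w_j^{S_{01}}\qquad\text{for all }j.$$
So at $R$ the weight $w_j^{S_{xy}}$ is a function of $x$ times a function of $y$.

Now consider $w_j^{M^t_{a,b}}$ as a function of the $2k$ bits $a_i,b_i$. It is a product of contributions from wires and ladders.

- The contribution of a wire depends on at most one bit.
- The contribution of a ladder lying on at most one curve of layer $t$ depends on at most one bit.
- The contribution of any other ladder is a product of two one-bit functions, as just shown.

Hence the matrix $\big(w_j^{M^t_{a,b}}\big)_{a,b}$ has rank at most one. Since $M^t_{a,b}\in\mathcal M_t$ and $f(M^t_{a,b})=\Gamma_{ab}$, equation (8) gives $\operatorname{rank}\Gamma\le p<2^k$. This is a contradiction.

Thus $p_r(G)\ge2^k$ for all $r\ge1$, and Theorem 1 gives equality. If $\Sigma$ is orientable of genus $g$, the Pfaffian number of $G$ is at least $p_1(G)=4^g$. The matching upper bound for all graphs of genus at most $g$ is that of [GL, Te], or Theorem 1 in rank one. ∎

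## 5. Proofs of Theorem 3 and Corollary 4

Let
$$L=\Big\{x\in\mathbb Z^E:\ \sum_{e\ni v}x_e=0\text{ for all }v\Big\}.$$
A closed walk $e_1,\dots,e_{2l}$ of even length has an *alternating sum* $e_1-e_2+\dots-e_{2l}\in L$.

**Lemma 10.**

(a) Every element of $\Omega_{2n}$ is a sum of $n$ elements of $\Omega_2$. If $G$ is regularizable and $m_0\in\Omega_2$, then the differences $m-m_0$ with $m\in\Omega_2$ generate $L$.

(b) If $G$ is connected, then $L$ is generated by the alternating sums of the even closed walks based at any given vertex.

(c) The reduction of $L$ mod 2 is the space of cycles with an even number of edges in each component of $G$.

*Proof.* (a) The first statement is Petersen's theorem. Given $x\in L$, regularizability provides $n$ and $m\in\Omega_{2n}$ with $m_e\ge|x_e|$ for all $e$. Decompose both $m+x$ and $m$ into $n$ elements of $\Omega_2$, and subtract.

(b) Given $x\in L$, take $|x_e|$ copies of each edge $e$, marked with the sign of $x_e$. At each vertex, pair the positive ends with the negative ends. This splits $x$ into alternating sums of even closed walks. Moving the base point along a path and back changes an alternating sum only by a sign.

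(c) If $x\in L$, summing the vertex equations over a component shows that $\sum x_e=0$ on that component. Conversely, let $z\in\{0,1\}^E$ be a cycle of the stated kind. In each component take an Euler tour of the multigraph with $2+z_e$ copies of $e$. These tours have even length, and their alternating sums add up to $z$ mod 2. ∎

Let $L_0=\{x\in L: B(x,y)\text{ is even for all }y\in L\}$. By Lemmas 7 and 10(c), $U=L/L_0$ is an $\mathbb F_2$-vector space of dimension $\rho$, and $B$ induces a nondegenerate form on it. Fix $m_0\in\Omega_2$, so that $\Omega_{2n}\subset nm_0+L$.

### The upper bound

By (4), $\epsilon$ restricts to a character of $L_0$. Since $\mathbb C^*$ is divisible, this extends to a character $\chi:L\to\mathbb C^*$. By (4) again, $\epsilon/\chi$ is constant on the cosets of $L_0$ in $L$. Fourier expansion on $U$ therefore writes $\epsilon|_L$ as a linear combination of $2^\rho$ distinct characters of $L$.

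The same is then true of the function
$$x\mapsto\epsilon(nm_0+x)=\epsilon(nm_0)\,(-1)^{B(nm_0,x)}\,\epsilon(x).$$
Each character extends to $\mathbb Z^E$, where it has the form $x\mapsto w^x$ with $w\in(\mathbb C^*)^E$. Lemma 9 now gives
$$Z=\sum_{j=1}^{2^\rho}c_j\operatorname{Pf}H(w_jA),\tag{10}$$
where the $w_j\in(\mathbb C^*)^E$ define pairwise distinct characters of $L$.

### The lower bound

By Lemma 10(a), choose $m_1,\dots,m_\rho\in\Omega_2$ so that the vectors $z_i=m_i-m_0$ give a basis of $U$. Let $t=\lfloor n/2\rfloor$. Let $I,I'$ range over the subsets of $\{1,\dots,\rho\}$ of size at most $t$, and put $z_I=\sum_{i\in I}z_i$.

The vector $nm_0+z_I+z_{I'}$ is a sum of $n$ elements of $\Omega_2$, so it lies in $\Omega_{2n}$. On this array of multiwebs, a monomial function gives a matrix of rank at most one. By (4), the function $\epsilon$ gives the matrix
$$\big((-1)^{B(z_I,z_{I'})}\big)_{I,I'}$$
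up to signs of rows and columns. It suffices to show that this matrix is invertible.

Let $b_i(I')\in\{0,1\}$ be the parity of $B(z_i,z_{I'})$. Row $I$ is the function $\prod_{i\in I}(1-2b_i)$. An invertible triangular change of rows turns it into $\prod_{i\in I}b_i$. We show that the resulting 0–1 matrix is invertible mod 2.

By nondegeneracy, the forms $B(z_i,\cdot)$ are a basis of the linear functions on $U$. So their squarefree products of degree at most $t$ are a basis of the polynomial functions $U\to\mathbb F_2$ of degree at most $t$. Another basis consists of the squarefree monomials of degree at most $t$ in the coordinates dual to the $z_i$. The monomial indexed by $I$ takes the value $1$ at $z_{I'}$ exactly when $I\subset I'$, and this evaluation matrix is unitriangular.

Hence the 0–1 matrix has odd determinant. Together with Lemma 9, this proves Theorem 3, including the statement about symplectic connections. ∎

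### Proof of Corollary 4

For $n\ge2$, Theorem 3 gives $p_{2n}(G)\ge1+\rho$. So the identity forces $\rho=0$.

Conversely, suppose $\rho=0$. Then $x\mapsto\epsilon(nm_0+x)/\epsilon(nm_0)$ is a $\pm1$-valued character of $L$. The lattice $L$ is the kernel of a map to $\mathbb Z^V$, so it is a direct summand of $\mathbb Z^E$. Hence there is $\sigma\in\{\pm1\}^E$ such that $\epsilon(m)=\pm\sigma^m$ on $\Omega_{2n}$, with a fixed sign. Reversing the edges with $\sigma_e=-1$ turns Lemma 6 into $\operatorname{Pf}H=\pm Z$.

It remains to decide when $\rho=0$. If $G$ is bipartite or has an odd face, then $\mathcal C=\mathcal H$ and $\rho=k$. This gives case 1.

Otherwise, parity of length is a nonzero linear form on $\mathcal H$, say $a\mapsto\ell\cdot a$, and $\mathcal C=\ell^\perp$. Then $\rho=k-1$ if $\ell\cdot\ell=1$, and $\rho=k-2$ if $\ell\cdot\ell=0$. So $\rho=0$ exactly when $k=1$, or when $k=2$ and $\ell\cdot\ell=0$.

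On the torus every nonzero $\ell$ qualifies, which is case 2. On the projective plane and on the Klein bottle exactly one nonzero $\ell$ qualifies, namely the class with $\ell\cdot a=a\cdot a$ for all $a$. A simple closed curve of class $a$ is one-sided exactly when $a\cdot a=1$, so this is case 3. ∎

The hypothesis $n\ge2$ is needed. Embed three triangles with one common vertex in the torus, in the classes $(1,0)$, $(0,1)$ and $(1,1)$. Both faces have length 9, so $\rho=2$. There are only three 2-multiwebs, and each has an edge of multiplicity one that the other two do not use. Their signs can therefore be adjusted independently, and one Pfaffian suffices for $n=1$.

## 6. Proof of Theorem 5

Put $P=2^\rho$, and let $\mathcal A=(\mathbb C^{r\times r})^E$ be the space of all $A$. Formula (10) gives the upper bounds, since each $c_j$ can be absorbed into its matrix. In the bipartite case the two vertex classes have equal size, and each Pfaffian in (10) is a determinant up to sign.

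The lower bounds come from the following estimate.

**Proposition 11.** The set $\operatorname{Sing}Z=\{A\in\mathcal A:dZ(A)=0\}$ has codimension at least $6P$ if $G$ is not bipartite, and at least $4P$ if $G$ is bipartite.

*Deduction of Theorem 5.* We use three standard facts.

- Among skew-symmetric matrices of a given even size at least 4, the differential of the Pfaffian vanishes exactly on those of corank at least 4. They form an irreducible variety of codimension 6.
- Among square matrices of a given size at least 2, the differential of the determinant vanishes exactly on those of corank at least 2. They form an irreducible variety of codimension 4.
- Under a polynomial map of affine spaces, the preimage of an irreducible variety of codimension $c$ is empty or has codimension at most $c$.

Suppose that $Z=\sum_{l=1}^p\operatorname{Pf}\Lambda_l$, where the $\Lambda_l$ are skew-symmetric matrices of linear forms. By homogeneity we may discard those whose size is not $rN$. The set where every $\Lambda_l$ has corank at least 4 contains $0$, so it has codimension at most $6p$. By the chain rule it lies in $\operatorname{Sing}Z$. In the non-bipartite case this gives $6p\ge6P$. The same argument for determinants gives $4p\ge4P$ in the bipartite case. ∎

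It remains to prove Proposition 11.

### Notation

Write $H_j=H(w_jA)$ for the matrices in (10). Since $n\ge2\rho$, Theorem 3 shows that every $c_j$ is nonzero. Put
$$D_e=\operatorname{diag}(w_{1,e},\dots,w_{P,e}),\qquad D^x=\prod_eD_e^{x_e}.$$
Distinct characters are linearly independent, so
$$\text{the matrices }D^x\ (x\in L)\text{ span all diagonal }P\times P\text{ matrices.}\tag{11}$$

For an end $u$ of $e$, let $A_{e,u}=A_e$ if $u$ is the tail and $A_{e,u}=-A_e^T$ if $u$ is the head. Given vectors $\psi_1,\dots,\psi_P\in(\mathbb C^r)^V$, let $\Psi_u$ be the $r\times P$ matrix with columns $\psi_j(u)$. The $j$-th column of
$$F_u(A,\Psi)=\sum_{e=uv}A_{e,u}\Psi_vD_e$$
is $(H_j\psi_j)(u)$. Here the sum runs over the edges $e$ at $u$, and $v$ is the other end of $e$.

Call $\Psi$ a *near-solution* for $A$ if there is an index $a$ such that every $F_u(A,\Psi)$ vanishes outside its $a$-th row.

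Let $W_u\subset\mathbb C^P$ be the row space of $\Psi_u$. Call $\Psi$ *split* if every $W_u$ is a coordinate subspace, and $W_u=W_{u'}$ whenever $u$ and $u'$ are joined by a walk of even length. A split family has two properties:

- **(S1)** At each vertex $u$, the nonzero vectors among $\psi_1(u),\dots,\psi_P(u)$ are linearly independent.
- **(S2)** If $\psi_j(u)=0$, then $\psi_j$ vanishes everywhere if $G$ is not bipartite, and on the whole vertex class of $u$ if $G$ is bipartite.

Call $A$ *exceptional* if it has a near-solution that is not split.

### Step 1. The exceptional set has codimension at least $6P$

For a family $\Psi$ put
$$W'_u=\sum_{e=uv}W_vD_e,\qquad d=\sum_u\dim W_u,\qquad d'=\sum_u\dim W'_u .$$

*If $d'\le d$, then $\Psi$ is split.* By regularizability there is a multiweb $m$, of some constant rank $R$, with all $m_e>0$. Since $\dim W'_u\ge\dim W_v$ for every edge $uv$,
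$$Rd'=\sum_u\sum_{e=uv}m_e\dim W'_u\ \ge\ \sum_u\sum_{e=uv}m_e\dim W_v=Rd .$$
If $d'\le d$, equality holds term by term. So $W_vD_e=W'_u$ for every edge $e=uv$, taken in either direction.

Along a two-step walk from $v$ to $v'$ with edges $e,e'$, we therefore have $W_{v'}=W_vD_eD_{e'}^{-1}$. By Lemma 10(b), $W_v$ is invariant under all $D^x$ with $x\in L$. By (11) it is a coordinate subspace, and then $W_{v'}=W_v$. So $\Psi$ is split.

*For fixed $\Psi$ and $a$, the near-solution condition imposes at least $(r-P-1)d'$ independent linear equations on $A$.* Let
$$Y_u=\{y\in\mathbb C^r:\ y^T\Psi_u=0,\ y_a=0\},\qquad\text{so that }\dim Y_u\ge r-P-1 .$$
For each edge $e$ and each end $u$ of $e$, choose any $r\times r$ matrix $X_{e,u}$ with columns in $Y_u$. Set
$$A_{e,u}=X_{e,u}-X_{e,v}^T\qquad(e=uv).$$
This is consistent with $A_{e,v}=-A_{e,u}^T$. Since $X_{e,v}^T\Psi_v=0$, we get
$$F_u=\sum_{e=uv}X_{e,u}\Psi_vD_e .$$
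As the $X_{e,u}$ vary, $(F_u)_u$ ranges over all of $\bigoplus_uY_u\otimes W'_u$. These matrices have zero $a$-th row. So the linear map sending $A$ to the remaining rows of the $F_u$ has rank at least $(r-P-1)d'$, as claimed.

Now fix $a$ and the numbers $\dim W_u$; there are finitely many choices. The corresponding families $\Psi$ form a set of dimension at most $(r+P)d$. If $\Psi$ is not split, then $d'\ge d+1$. So the $A$ having such a near-solution form a set of codimension at least
$$(r-P-1)(d+1)-(r+P)d=r-P-1-(2P+1)d .$$
Since $d\le NP$, $r\ge7NP^2$ and $N\ge2$, this is at least $4NP^2-P-1\ge6P$.

### Step 2. At a non-exceptional singular point, every $H_j$ has corank at least 4

For a skew-symmetric matrix $H$, let $H^\#$ be the skew-symmetric matrix whose entries above the diagonal are the partial derivatives of $\operatorname{Pf}H$. It satisfies $HH^\#=-\operatorname{Pf}(H)\,I$. By (10), the equation $dZ(A)=0$ says that
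$$\sum_jc_j\,w_{j,e}\,(H_j^\#)_{uv}=0\tag{12}$$
for every edge $e=uv$. By skew-symmetry this holds for both orders of $u$ and $v$.

Fix a vertex $v$ and an index $a$. Let $\psi_j$ be the column of $H_j^\#$ indexed by $(v,a)$. Then $H_j\psi_j$ is a multiple of the corresponding basis vector. So $\Psi$ is a near-solution, and it is split because $A$ is not exceptional.

At a neighbour $u$ of $v$, equation (12) is a linear relation among the $\psi_j(u)$ with all coefficients nonzero. By (S1), every $\psi_j(u)$ is zero.

If $G$ is not bipartite, (S2) gives $\psi_j=0$. If $G$ is bipartite, (S2) shows that $\psi_j$ vanishes on the class of $u$. It also vanishes on the class of $v$, because deleting two indices from the same class leaves a matrix with zero Pfaffian.

Since $v$ and $a$ were arbitrary, $H_j^\#=0$ for all $j$. So every $H_j$ has corank at least 4.

### Step 3. The remaining locus

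Let $\mathcal T$ be the set of non-exceptional $A$ at which every $H_j$ has corank at least 4. Put $h=4$ if $G$ is not bipartite and $h=2$ if it is. For $A\in\mathcal T$ and each $j$, choose $h$ vectors in $\ker H_j$ as follows.

- If $G$ is not bipartite, choose any four independent vectors. The choices form a set of dimension at least 16.
- If $G$ is bipartite, $\ker H_j$ is the direct sum of two spaces of equal dimension at least 2, one supported on each class. Choose two vectors whose restrictions to each class are independent. The choices form a set of dimension at least 8.

From now on $\Psi_u$ denotes the $r\times hP$ matrix of the values of all the chosen vectors at $u$. Accordingly, each diagonal entry of $D_e$ is repeated $h$ times. Then $F_u(A,\Psi)=0$ for all $u$.

Each $\Psi_u$ has full column rank. Indeed, a relation among its columns reads $\sum_j\psi_j(u)=0$, where $\psi_j$ is a combination of the vectors chosen in $\ker H_j$. These $\psi_j$ form a near-solution, which is split. By (S1), (S2) and the way the vectors were chosen, the relation is trivial.

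Consider the variety
$$\mathcal I=\{(A,\Psi):\ \Psi_u\text{ has rank }hP\text{ and }F_u(A,\Psi)=0\text{ for all }u\}.$$
The families $\Psi$ form an open set of dimension $NrhP$. For fixed $\Psi$ there are also $NrhP$ linear equations on $A$. Hence
$$\dim\mathcal I\le\dim\mathcal A+\nu,$$
where $\nu$ is any uniform bound on the dimension of the space of linear relations among these equations.

Such a relation is a family of $r\times hP$ matrices $\Xi_u$ with $\sum_u\operatorname{tr}(\Xi_u^TF_u(A,\Psi))=0$ for all $A$. Taking the coefficient of $A_e$ gives
$$\Xi_uD_e\Psi_v^T=\Psi_uD_e\Xi_v^T\qquad(e=uv).$$
Transposing gives the same equation with $u$ and $v$ exchanged. The matrix $D_e\Psi_v^T$ has a right inverse, so $\Xi_u=\Psi_uT_u$ for a unique $hP\times hP$ matrix $T_u$. The equations become
$$T_uD_e=D_eT_v^T.\tag{13}$$

Along a two-step walk from $v$ to $v'$ with edges $e,e'$, equation (13) gives
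$$T_{v'}=(D_eD_{e'}^{-1})^{-1}\,T_v\,(D_eD_{e'}^{-1}).$$
By Lemma 10(b), $T_v$ commutes with every $D^x$, $x\in L$. By (11), it is block diagonal with $P$ blocks of size $h$. It then commutes with each $D_e$, and (13) reduces to $T_u=T_v^T$ for adjacent $u,v$.

So the relation is determined by a single block diagonal matrix $T_v$. If $G$ has an odd cycle, this matrix must be symmetric. We may therefore take $\nu=10P$ in the non-bipartite case and $\nu=4P$ in the bipartite case.

The fibres of the projection $\mathcal I\to\mathcal A$ over $\mathcal T$ have dimension at least $16P$ and $8P$ respectively. Hence $\mathcal T$ has codimension at least $16P-10P=6P$ in the non-bipartite case, and at least $8P-4P=4P$ in the bipartite case.

By Step 2, $\operatorname{Sing}Z$ lies in the union of $\mathcal T$ and the exceptional set. Together with Step 1, this proves Proposition 11, and with it Theorem 5. ∎
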